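\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{Formal and Analytic Equivalence of Isotropic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isotropic singularities are reduced analytic germs in a symplectic space on whose
smooth part the symplectic form vanishes. Lagrangian singularities are the main
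example. We prove that two such germs which are formally symplectomorphic are
analytically symplectomorphic, by a map with any prescribed finite jet of the formal
one. The singularities are arbitrary: they need not be isolated, quasi-homogeneous or
finitely determined. It follows that the smooth and the analytic symplectic
classifications of real analytic isotropic germs agree. Examples show that the
statement fails for non-reduced germs, and for reduced germs of every dimension at
least three and every nonzero symplectic rank.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Local classification problems are usually solved first in formal power series. For
germs of analytic spaces nothing is lost in this way: by Artin's approximation
theorem \cite{artin}, formally isomorphic germs are isomorphic.

In symplectic geometry the change of coordinates must also preserve the symplectic
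form. This is a system of partial differential equations, to which Artin's theorem
does not apply. Formal canonical transformations can indeed diverge, as Siegel showed
for the transformations to Birkhoff normal form \cite{siegel}. The convergence
theorems of Vey \cite{vey} and Zung \cite{zung} assume integrability and concern
normal forms adapted to a quadratic Hamiltonian. This leaves the question of which
singular subvarieties of a symplectic space satisfy an analogue of Artin's theorem.

The most studied subvarieties are the Lagrangian ones, which occur as fibres of
integrable systems, as conormal varieties and as characteristic varieties of holonomic
systems. Their local theory was developed by Givental \cite{givental}. Arnold
\cite{arnold} and Ishikawa and Janeczko \cite{ij} studied the symplectic
classification of curves. Domitrz, Janeczko and Zhitomirskii \cite{djz} showed that a
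quasi-homogeneous germ is determined symplectically by the algebraic restriction of
the symplectic form. Sevenheck and van Straten \cite{svs} proved that the deformation
space of a Lagrangian germ is finite-dimensional under a condition on its
stratification by embedding dimension, and Garay \cite{garay} proved a rigidity
theorem under a condition of this kind. These methods rely on quasi-homogeneity or on
finiteness. A general Lagrangian germ has neither property, and its classification
involves arbitrary functions. To our knowledge, it was not known whether formal
equivalence implies analytic equivalence for such germs, even for surfaces.

We prove that it does, for all Lagrangian and more generally all isotropic germs. The
differential equations are replaced by equations without derivatives. The symplectic
information is carried by the Liouville form, viewed as a K\"ahler differential on
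the germ. On the smooth locus this form has a primitive, which gives one set of
equations. The remaining information lies in the torsion of the module of
differentials. It is detected by the differentials relative to a Noether
normalization, and taking relative differentials is a linear operation over the base.
This gives a second set of equations. Germs with components of different dimensions
are handled by adding variables. A solution of both sets of equations is then extended
to the ambient space by a generating function.

Several ingredients are classical. Primitives of the Liouville form and Legendrian
lifts appear in \cite{givental}, and restricting forms as K\"ahler differentials is
the method of \cite{djz}. Rewriting equations over a finite algebra as equations over
its base goes back to \cite{artin}.

We end with examples, built from Euler's divergent series, which show that the
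hypotheses cannot be dropped. Among reduced germs of given dimension and symplectic
rank, only the case of non-isotropic surfaces is left undecided.

\section{Symplectic Equivalence}

Let $\K$ be $\R$ or $\C$. Let $\OO=\K\{q,p\}$ be the ring of convergent series in
$q_1,\dots,q_n,p_1,\dots,p_n$, and set
\begin{align*}
  \lambda &= \sum_i p_i\,dq_i, & \omega &= d\lambda .
\end{align*}
We write $\mm$ for the maximal ideal of a local ring and use a hat for completion.
All ideals are proper and all maps fix the origin. For an ideal $I$ of convergent
series, $V(I)$ denotes its germ of \emph{complex} zeros, also when $\K=\R$. The facts
about analytic algebras that we use are collected in appendix~\ref{sec:algebras}.

\begin{defi}
  Two ideals $I,I'\subset\OO$ are \emph{analytically equivalent} if $\phi^*I'=I$ for
  a convergent map $\phi$ with $\phi^*\omega=\omega$. They are \emph{formally
  equivalent} if $\hat\phi^*(I'\hat\OO)=I\hat\OO$ for a formal map $\hat\phi$ with
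  $\hat\phi^*\omega=\omega$.

  An ideal $I$ is \emph{isotropic} if it is radical and $\omega$ vanishes on the
  smooth locus of $V(I)$. A radical ideal has \emph{type} $(d,r)$ if every component
  of $V(I)$ has dimension $d$ and $\omega$ has generic rank $2r$ on it.
\end{defi}

Thus Lagrangian germs are those of type $(n,0)$. The components of an isotropic germ
may have different dimensions. Our main result is

\begin{thm}
  \label{thm:main}
  Let $I\subset\OO$ be isotropic, let $I'\subset\OO$ be any ideal, and let $\hat\phi$
  be a formal symplectomorphism with $\hat\phi^*(I'\hat\OO)=I\hat\OO$. For every $k$
  there is an analytic symplectomorphism $\phi$ with
  \begin{align*}
    \phi^*I' &= I, & \phi&\equiv\hat\phi \pmod{\mm^k}.
  \end{align*}
\end{thm}

It is complemented by

\begin{thm}
  \label{thm:fail}
  Each of the following classes contains two ideals which are formally but not
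  analytically equivalent.
  \begin{enumerate}
  \item Radical coisotropic ideals of dimension $d$ in $\K^{2n}$, whenever $n<d<2n$.
  \item Radical ideals of type $(d,r)$, for suitable $n$, whenever $d\geq 3$ and
    $2\leq 2r\leq d$.
  \item Coisotropic ideals in $\K^{2n}$ whose radical defines a smooth Lagrangian
    germ, whenever $n\geq 2$.
  \end{enumerate}
\end{thm}

Here an ideal $J$ is coisotropic if $\{J,J\}\subset J$. Since curves are isotropic,
the two theorems decide every type except $(2,1)$. Theorem~\ref{thm:main} is proved
in section~\ref{sec:convergence} and theorem~\ref{thm:fail} in
section~\ref{sec:examples}.

\section{Legendrian Lifts}

In this section and the next, the ambient space $\K^N$ has any dimension and $\lambda$
is any analytic one-form on it.

\begin{defi}
  A \emph{closed pair} $(I,\lambda)$ consists of a radical ideal
  $I\subset\K\{x_1,\dots,x_N\}$ and an analytic one-form $\lambda$ such that
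  $d\lambda$ vanishes on the smooth locus $Y_\reg$ of $Y=V(I)$.
\end{defi}

An \emph{arc} on $Y$ is an $N$-tuple $\gamma$ of series in $s\,\C[[s]]$ with
$f(\gamma)=0$ for all $f\in I$. Arcs are formal unless we call them convergent.

\begin{lem}
  \label{lem:lift}
  Let $(I,\lambda)$ be a closed pair and $B=\K\{x\}/I$. There is a radical ideal
  $\tilde I\subset\K\{x,z\}$ containing $I$ such that $\tilde B=\K\{x,z\}/\tilde I$
  and small representatives of $Y$ and $\Lambda=V(\tilde I)$ have the following
  properties.
  \begin{enumerate}
  \item The map $B\to\tilde B$ is finite and injective.
  \item The form $dz-\lambda$ pulls back to zero under every holomorphic map from a
    complex manifold to $\Lambda$.
  \item There is a holomorphic function $S$ on $Y_\reg$ with $dS=\lambda$ whose graph
    lies in $\Lambda$, and $S(y)\to 0$ as $y\to0$.
  \item A tuple $(\gamma,\zeta)$ of series without constant term is an arc on
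    $\Lambda$ if and only if $\gamma$ is an arc on $Y$ and $d\zeta=\gamma^*\lambda$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Suppose first that $\K=\C$. Let $\rho:M\to Y$ be a resolution of singularities
  \cite{hironaka}. Thus $M$ is smooth, $\rho$ is proper and surjective, and
  $\rho^{-1}(Y_\reg)$ is dense in $M$ and maps isomorphically onto $Y_\reg$. The form
  $\rho^*\lambda$ is closed. The fibre $E=\rho^{-1}(0)$ is compact.

  For $e\in E$ let $S_e$ be the germ of the primitive of $\rho^*\lambda$ that vanishes
  at $e$. The form $\rho^*\lambda$ pulls back to zero on every submanifold of $E$, so
  $S_e$ vanishes on $E$ near $e$. Hence $S_e$ induces $S_{e'}$ at all nearby points
  $e'\in E$. These germs therefore glue to a function $S$ on a neighbourhood of $E$.
  After shrinking $Y$, this neighbourhood is all of $M$.

  Let $\Lambda$ be the image of the proper map $(\rho,S)$. It is analytic by Remmert's
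  theorem. Let $\tilde I$ be the ideal of its germ at the origin. The projection
  $\Lambda\to Y$ is proper and surjective, and its fibre over $0$ is the origin. This
  proves (1). Restricting $S$ to $\rho^{-1}(Y_\reg)$ gives (3).

  A germ of a holomorphic disc lifts through a proper surjective holomorphic map after
  a ramified reparametrization. It suffices to test (2) on discs. These lift to $M$,
  where $dS=\rho^*\lambda$, so (2) holds.

  Consider (4) for convergent arcs. The ``only if'' part follows from (2). Conversely,
  let $\gamma$ be a convergent arc on $Y$ and $d\zeta=\gamma^*\lambda$. After a
  ramified reparametrization, $\gamma$ lifts to a disc $\tilde\gamma$ in $M$ centred
  on $E$. Then $S\circ\tilde\gamma$ and $\zeta$ have the same differential and both
  vanish at $0$. So they agree, and $(\gamma,\zeta)$ lies on $\Lambda$. By
  theorem~\ref{thm:artin}, formal arcs on $Y$ and on $\Lambda$ are $s$-adic limits of
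  convergent ones. Both conditions in (4) are closed in the $s$-adic topology, so (4)
  holds in general.

  Finally let $\K=\R$ and apply the above to the complexification. The ideal of
  $\Lambda$ consists of the series that vanish on all the arcs described in (4). This
  set of arcs is stable under conjugation of coefficients. Hence the ideal is
  generated by its real elements, which form $\tilde I$.
\end{proof}

\section{Approximation}
\label{sec:approximation}

Fix closed pairs $(I,\lambda)$ in the variables $x_1,\dots,x_N$ and $(I',\lambda')$ in
the variables $x'_1,\dots,x'_{N'}$. Set $B=\K\{x\}/I$ and
$\lambda'=\sum_i a_i\,dx'_i$. Let $\Omega$ be the module of analytic one-forms in $x$,
and let
\begin{align*}
  \Omega_B=\Omega\big/\big(I\,\Omega+\K\{x\}\,dI\big).
\end{align*}
For $\psi=(\psi_1,\dots,\psi_{N'})$ and $g$ with entries in $\mm_B$, put
$\psi^*\lambda'=\sum_i a_i(\psi)\,d\psi_i$ and consider the equations
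\begin{align}
  \label{eq:pfaff}
  f(\psi)&=0 \ \text{ in } B \ \text{ for all } f\in I', &
  \psi^*\lambda'-\lambda&=dg \ \text{ in } \Omega_B .
\end{align}
A \emph{formal solution} has entries in $\mm_{\hat B}$ and satisfies the same
equations in $\hat B$ and $\hat\Omega_B$. In this section we prove

\begin{thm}
  \label{thm:pfaff}
  Let $(\hat\psi,\hat g)$ be a formal solution of \eqref{eq:pfaff}. For every $k$
  there is a solution $(\psi,g)$ in $B$ which is congruent to $(\hat\psi,\hat g)$
  modulo $\mm^k$.
\end{thm}

\subsection{Removing the Derivatives}

Let $\tilde I$, $\tilde B$, $\Lambda$ and $\tilde I'$, $\Lambda'$ be the lifts of the
two pairs from lemma~\ref{lem:lift}. In this subsection and the next we assume that
$Y=V(I)$ has pure dimension $d$. Choose a finite homomorphism
$A=\K\{t_1,\dots,t_d\}\to B$ and set
\begin{align*}
  \Omega_{B/A}=\Omega_B\Big/\sum_i B\,dt_i .
\end{align*}
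Both $\tilde B$ and $\Omega_{B/A}$ are finite $A$-modules. By the chain rule, the
induced derivation $\bar d:B\to\Omega_{B/A}$ is $A$-linear, and its completion is
$\hat A$-linear. We write $\bar\lambda$ for the image of $\lambda$ in $\Omega_{B/A}$.
We replace \eqref{eq:pfaff} by the two equations
\begin{align}
  \label{eq:lift}
  F(\psi,z+g)&=0 && \text{in $\tilde B$, for all $F\in\tilde I'$},\\
  \label{eq:rel}
  \sum_i a_i(\psi)\,\bar d\psi_i-\bar\lambda-\bar d g&=0 && \text{in $\Omega_{B/A}$}.
\end{align}

\begin{lem}
  \label{lem:formal}
  A formal solution of \eqref{eq:pfaff} is a formal solution of \eqref{eq:lift} and
  \eqref{eq:rel}.
\end{lem}
\begin{proof}
  Equation \eqref{eq:rel} is the image of the second equation in \eqref{eq:pfaff}. By
  lemma~\ref{lem:arcs}, equation \eqref{eq:lift} can be tested on arcs of $\Lambda$.
  Let $(\gamma,\zeta)$ be such an arc. By lemma~\ref{lem:lift}(4), $\gamma$ is an arc
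  on $Y$ and $d\zeta=\gamma^*\lambda$. By \eqref{eq:pfaff}, $\hat\psi(\gamma)$ is an
  arc on $V(I')$ and
  \begin{align*}
    d\big(\zeta+\hat g(\gamma)\big)=\gamma^*(\lambda+d\hat g)
    =\big(\hat\psi(\gamma)\big)^*\lambda' .
  \end{align*}
  Applying lemma~\ref{lem:lift}(4) to the second pair, we see that
  $(\hat\psi(\gamma),\zeta+\hat g(\gamma))$ is an arc on $\Lambda'$. Hence every
  $F\in\tilde I'$ vanishes on it.
\end{proof}

\begin{lem}
  \label{lem:convergent}
  A solution $(\psi,g)$ of \eqref{eq:lift} and \eqref{eq:rel} in $B$ is a solution of
  \eqref{eq:pfaff}.
\end{lem}
\begin{proof}
  We have $I'\subset\tilde I'$, and $B\to\tilde B$ is injective. So \eqref{eq:lift}
  implies the first equation in \eqref{eq:pfaff}.

  Set $\beta=\psi^*\lambda'-\lambda-dg\in\Omega_B$. By \eqref{eq:lift}, the map
  $(x,z)\mapsto(\psi(x),z+g(x))$ takes the germ $\Lambda$ into $\Lambda'$. Let $S$ be
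  as in lemma~\ref{lem:lift}(3). Near the origin,
  \begin{align*}
    y\mapsto\big(\psi(y),S(y)+g(y)\big)
  \end{align*}
  is then a holomorphic map from $Y_\reg$ to $\Lambda'$. Lemma~\ref{lem:lift}(2) gives
  $dS+dg=\psi^*\lambda'$. Since $dS=\lambda$, the form $\beta$ vanishes on $Y_\reg$.

  By \eqref{eq:rel} we have $\beta=\sum_i \beta_i\,dt_i$ in $\Omega_B$ with
  $\beta_i\in B$. The map $t:Y\to\C^d$ is finite and $Y$ has pure dimension $d$. Hence
  $dt_1,\dots,dt_d$ are linearly independent on a dense open subset of $Y_\reg$. The
  $\beta_i$ vanish on this subset. As $B$ is reduced, they are zero. Thus $\beta=0$ in
  $\Omega_B$.
\end{proof}

\begin{rem}
  Equation \eqref{eq:rel} is needed because $\Omega_B$ has torsion. On the cusp
  $p^2=q^3$, the form $p\,dq-\frac25\,d(qp)$ vanishes on the smooth locus but is
  nonzero in $\Omega_B$.
\end{rem}

\subsection{Germs of Pure Dimension}

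\begin{lem}
  \label{lem:pure}
  Theorem~\ref{thm:pfaff} holds if $V(I)$ has pure dimension.
\end{lem}
\begin{proof}
  Let $b_1,\dots,b_m$ generate $\mm_B$ as an $A$-module. Write $\hat\psi_0=\hat g$ and
  expand
  \begin{align*}
    \hat\psi_i=\sum_j(c_{ij}+\hat u_{ij})\,b_j,\qquad
    c_{ij}\in\K,\quad \hat u_{ij}\in\mm_{\hat A},\quad 0\leq i\leq N'.
  \end{align*}
  Introduce variables $w=(w_{ij})$ and set $\Psi_i=\sum_j(c_{ij}+w_{ij})\,b_j$. These
  elements lie in the maximal ideal of the analytic algebra $B\{w\}$. Put
  $\Psi=(\Psi_1,\dots,\Psi_{N'})$.

  Let $F_1,\dots,F_e$ generate $\tilde I'$. By lemma~\ref{lem:finite}, each element
  $F_l(\Psi,z+\Psi_0)$ of $\tilde B\{w\}$ is a finite $A\{w\}$-linear combination of
  elements of $\tilde B$. Likewise, each $a_i(\Psi)$ is a finite $A\{w\}$-linear
  combination of elements of $B$. Therefore
  \begin{align*}
    \sum_{i\geq1}\sum_j a_i(\Psi)\,(c_{ij}+w_{ij})\,\bar d b_j
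    -\bar\lambda-\sum_j(c_{0j}+w_{0j})\,\bar d b_j
  \end{align*}
  can be written as a finite $A\{w\}$-linear combination of elements of
  $\Omega_{B/A}$.

  Now substitute for $w$ a tuple $u$ with entries in $\mm_A$ or in $\mm_{\hat A}$, and
  let $g,\psi_1,\dots,\psi_{N'}$ be the resulting values of
  $\Psi_0,\Psi_1,\dots,\Psi_{N'}$. Since $\bar d$ is linear over $A$ and over
  $\hat A$, the expressions above become the left hand sides of \eqref{eq:lift} and
  \eqref{eq:rel}. By lemma~\ref{lem:formal} they vanish for $u=\hat u$. Apply
  lemma~\ref{lem:module} to the finite $A$-module $\tilde B^e\oplus\Omega_{B/A}$. It
  gives a convergent $u\equiv\hat u\pmod{\mm^k}$ for which they vanish. By
  lemma~\ref{lem:convergent}, the corresponding $(\psi,g)$ solves \eqref{eq:pfaff}.
\end{proof}

\subsection{Adding Variables}

\begin{proof}[Proof of theorem~\ref{thm:pfaff}]
  Let $d=\dim Y$, and let $Y_j$ be the union of the components of $Y$ of dimension
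  $j$. Consider
  \begin{align*}
    Y^+=\bigcup_j\; Y_j\times\C^{d-j}\times\{0\}\ \subset\ \C^N\times\C^d .
  \end{align*}
  This germ has pure dimension $d$, and it is stable under conjugation if $\K=\R$. Let
  $I^+$ be its ideal over $\K$ and $B^+$ the quotient algebra. The projection
  $\pi:Y^+\to Y$ and the inclusion $\iota:Y\to Y^+$, $y\mapsto(y,0)$, give
  homomorphisms
  \begin{align*}
    B\xrightarrow{\ \pi^*\ }B^+\xrightarrow{\ \iota^*\ }B
  \end{align*}
  whose composition is the identity. The preimage of $Y_\reg$ is dense in $Y^+$, so
  $(I^+,\pi^*\lambda)$ is a closed pair.

  The tuple $(\pi^*\hat\psi,\pi^*\hat g)$ is a formal solution of \eqref{eq:pfaff} for
  this pair. By lemma~\ref{lem:pure} there is a solution $(\psi^+,g^+)$ in $B^+$
  congruent to it modulo $\mm^k$. Then $(\iota^*\psi^+,\iota^*g^+)$ solves
  \eqref{eq:pfaff} in $B$ and is congruent to $(\hat\psi,\hat g)$ modulo $\mm^k$.
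\end{proof}

\section{Convergence}
\label{sec:convergence}

We return to $\OO=\K\{q,p\}$ and $\lambda=p\,dq$, omitting summation indices. Let
$I$, $I'$ and $\hat\phi=(\hat Q,\hat P)$ be as in theorem~\ref{thm:main}. The linear
part of $\hat\phi$ is symplectic. After a linear symplectic change of coordinates in
the target, we may assume that it is the identity. We also assume $k\geq2$.

\subsection{The Map on the Germ}

\begin{lem}
  \label{lem:germ}
  There is an analytic map $(Q,P)\equiv\hat\phi\pmod{\mm^k}$ with
  $(Q,P)^*I'\subset I$, and a function $G\in\OO$, such that all coefficients of the
  one-form
  \begin{align*}
    \alpha=P\,dQ-p\,dq-dG
  \end{align*}
  lie in $I\cap\mm^k$.
\end{lem}
\begin{proof}
  Let $f_1,\dots,f_e$ generate $I$. The submodule $I\,\Omega+\OO\,dI$ of $\Omega$ is
  generated by the forms $df_j$ and the submodules $f_j\Omega$. By the Artin--Rees
  lemma there is $c\geq0$ such that every element of
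  $(I\,\Omega+\OO\,dI)\cap\mm^{k+c}\Omega$ has the form
  \begin{align}
    \label{eq:ar}
    \sum_j\big(h_j\,df_j+f_j\,\alpha_j\big),\qquad
    h_j\in\mm^k,\quad\alpha_j\in\mm^k\Omega .
  \end{align}

  Since $\hat\phi$ is symplectic, the formal Poincar\'e lemma gives
  $\hat g\in\mm_{\hat\OO}$ with $\hat P\,d\hat Q-p\,dq=d\hat g$. By
  lemma~\ref{lem:invariance} the ideal $I'$ is isotropic, so $(I,\lambda)$ and
  $(I',\lambda)$ are closed pairs. The image of $(\hat\phi,\hat g)$ modulo $I\hat\OO$
  is a formal solution of \eqref{eq:pfaff}. By theorem~\ref{thm:pfaff} there is a
  solution in $B=\OO/I$ congruent to it modulo $\mm^{k+c+1}$.

  Lift this solution to $(Q,P,g)$ over $\OO$. Since $\mm^{k+c+1}$ maps onto
  $\mm_B^{k+c+1}$, the lift can be chosen congruent to $(\hat Q,\hat P,\hat g)$ modulo
  $\mm^{k+c+1}$. Then $(Q,P)^*I'\subset I$. The form $P\,dQ-p\,dq-dg$ lies both in
  $I\,\Omega+\OO\,dI$ and in $\mm^{k+c}\Omega$. Write it as in \eqref{eq:ar} and put
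  $G=g+\sum_j h_jf_j$. This gives
  \begin{align*}
    \alpha=\sum_j f_j\,(\alpha_j-dh_j),
  \end{align*}
  whose coefficients lie in $I\,\mm^{k-1}\subset I\cap\mm^k$.
\end{proof}

\subsection{The Generating Function}

\begin{proof}[Proof of theorem~\ref{thm:main}]
  Take $Q$, $P$, $G$ and $\alpha$ from lemma~\ref{lem:germ}. Since
  $P\equiv p\pmod{\mm^2}$, the functions $(q,P)$ are coordinates. So we can write
  $\alpha=\mu\,dq+\nu\,dP$, where the entries of $\mu$ and $\nu$ lie in $I\cap\mm^k$.
  The function $W=P\cdot Q-G$ satisfies
  \begin{align*}
    dW=Q\,dP+p\,dq+\alpha=(p+\mu)\,dq+(Q+\nu)\,dP .
  \end{align*}
  Define analytic maps
  \begin{align*}
    \sigma&=(q,\,p+\mu), & \tau&=(Q+\nu,\,P).
  \end{align*}
  Both are tangent to the identity, and $d^2W=0$ says that
  $\sigma^*\omega=\tau^*\omega$. Hence $\phi=\tau\circ\sigma^{-1}$ is an analytic
  symplectomorphism. Modulo $\mm^k$ we have $\sigma\equiv\id$ and
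  $\tau\equiv\hat\phi$, so $\phi\equiv\hat\phi$.

  Modulo $I$ we have $\sigma\equiv\id$ and $\tau\equiv(Q,P)$. The first congruence
  shows that $\sigma^*f\equiv f\pmod I$ for all $f\in\OO$, whence $\sigma^*I=I$. The
  second shows that $\tau^*I'\subset I$. Thus $\phi^*I'\subset I$, and $\phi^*$
  induces a surjection $\OO/I'\to\OO/I$.

  These two algebras have isomorphic completions. So their quotients by the $j$-th
  powers of the maximal ideals have the same finite dimension for all $j$. The
  surjection is therefore bijective on each of these quotients. By Krull's
  intersection theorem it is injective. Hence $\phi^*I'=I$.
\end{proof}

\subsection{Smooth and Finite Order Equivalence}

\begin{cor}
  Let $Y,Y'\subset(\R^{2n},0)$ be germs of real analytic sets, and suppose that the
  ideal of all analytic functions vanishing on $Y$ is isotropic. If a $C^\infty$
  symplectomorphism takes $Y$ onto $Y'$, then so does a real analytic one with the
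  same jet of any prescribed finite order.
\end{cor}
\begin{proof}
  Let $I$ and $I'$ be the ideals of $Y$ and $Y'$. By a theorem of Malgrange
  \cite[chapter VI, theorem 3.5]{malgrange}, the Taylor series of a $C^\infty$
  function vanishing on $Y$ lies in $I\hat\OO$, and likewise for $Y'$. Apply this to
  the pull-backs of $I'$ by the given map and of $I$ by its inverse. The Taylor series
  of the map is then a formal equivalence, and theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}
  Let $I$ be isotropic. Suppose that for every $k$ there is a formal symplectomorphism
  which identifies $I'$ with $I$ modulo $\mm^{k+1}$. Then $I$ and $I'$ are
  analytically equivalent.
\end{cor}
\begin{proof}
  The $k$-jets of formal symplectomorphisms form a linear algebraic group over $\K$.
  Those which identify $I'$ with $I$ modulo $\mm^{k+1}$ form a nonempty coset $T_k$ of
  an algebraic subgroup. For fixed $k$, the images of the $T_l$ with $l\geq k$ form a
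  decreasing sequence of cosets of semialgebraic subgroups. Such subgroups are Lie
  groups with finitely many components, so the sequence stabilizes. Hence the inverse
  limit of the $T_k$ is nonempty. Any element of it is a formal equivalence, and
  theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Functional Moduli}

We first give Lagrangian surfaces to which no finite determinacy argument applies. For
$f\in\K\{q_1\}$ with $f(0)=0$, put
\begin{align*}
  (c_1,\dots,c_5)=(0,\ 1,\ -1,\ 2+q_1,\ 3+f(q_1)).
\end{align*}
Let $L_f\subset\K^4$ be the union of the graphs of the five forms $d(c_j\,q_2^2)$.
These sheets meet along the $q_1$-axis. Modulo this axis, their tangent planes are
five lines in the $(q_2,p_2)$-plane with slopes $2c_j(q_1)$. The cross ratios of these
lines trace out a plane curve which determines $f$. Up to relabelling the sheets, the
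whole function $f$ is thus an invariant of $L_f$. Theorem~\ref{thm:main} shows that
the analytic symplectic classification of such germs is nevertheless the same as the
formal one.

\subsection{Euler's Series}

Write $(q_1,q_2,p_1,p_2)=(x,y,\xi,\eta)$. For $\epsilon\in\{0,1\}$ put
\begin{align*}
  h_\epsilon=x^2\xi+(y-\epsilon x)\,\eta .
\end{align*}
The critical locus of $h_\epsilon$ is the $\xi$-axis. In particular $h_\epsilon$ is
square-free. Euler's divergent series $E(x)=\sum_{j\geq1}(j-1)!\,x^j$ satisfies
$x^2E'=E-x$. The formal map
\begin{align*}
  \chi(x,y,\xi,\eta)=\big(x,\ y-E(x),\ \xi+E'(x)\,\eta,\ \eta\big)
\end{align*}
preserves $\lambda$ and the ideal $(\xi,\eta)$, and $\chi^*h_0=h_1$. Extended by the
identity in the other variables, $\chi$ gives the formal equivalence in all the
examples below. A real analytic equivalence can be complexified, so we exclude
analytic equivalence over $\C$.

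Let $X_f=\p_pf\,\p_q-\p_qf\,\p_p$ be the Hamiltonian vector field of $f$. The field
$X_{h_\epsilon}$ has components
\begin{align*}
  (x^2,\ y-\epsilon x,\ \epsilon\eta-2x\xi,\ -\eta).
\end{align*}
The arc $\gamma_0(s)=(s,0,\dots,0)$ satisfies $s^2\gamma_0'=X_{h_0}(\gamma_0)$. There
is no such arc for $h_1$:

\begin{lem}
  \label{lem:euler}
  Let $\gamma$ be a convergent arc in $\C^4$ with $s^2\gamma'=u\,X_{h_1}(\gamma)$,
  where $u\in\C\{s\}$ and $u(0)\neq0$. Then $\gamma=0$.
\end{lem}
\begin{proof}
  A formal series $v$ with $s^2v'=\pm uv$ is zero, as one sees by comparing orders.
  Along $\gamma$, both $v=\eta$ and $v=y-E(x)$ satisfy such an equation. So $\eta=0$
  and $y(s)=E(x(s))$. If $x(s)\neq0$, a convergent change of parameter gives
  $x(s)=s^m$. Then $E(s^m)$ converges, which is false. Hence $x=y=0$. The remaining
  equation reads $s^2\xi'=0$, so $\xi=0$.
\end{proof}

\begin{lem}
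  \label{lem:product}
  Let $\ell_1,\dots,\ell_b$ be independent linear forms on $\C^{2n-4}$. The ideals
  $J_\epsilon=(h_\epsilon,\ell_1,\dots,\ell_b)$ on $\C^4\times\C^{2n-4}$ are not
  analytically equivalent.
\end{lem}
\begin{proof}
  Suppose that $\phi^*J_0=J_1$ for an analytic symplectomorphism $\phi$. Write
  \begin{align*}
    f=\phi^*h_0=u\,h_1+\sum_i u_i\,\ell_i .
  \end{align*}
  Since $df(0)=0$, all $u_i(0)$ vanish. Since $h_0\notin\mm J_0$, we have
  $f\notin\mm J_1$. Therefore $u(0)\neq0$.

  The arc $\gamma=\phi^{-1}\circ\gamma_0$ lies on $V(J_1)$ and satisfies
  $s^2\gamma'=X_f(\gamma)$. On $V(J_1)$ we have
  $X_f=uX_{h_1}+\sum_i u_iX_{\ell_i}$, and the $X_{\ell_i}$ have no component along
  $\C^4$. By lemma~\ref{lem:euler}, the projection of $\gamma$ to $\C^4$ is zero. So
  $\gamma$ lies in the singular locus of $V(J_1)$. But $\gamma_0(s)$ is a smooth point
  of $V(J_0)$ for $s\neq0$, a contradiction.
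\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:fail}]
  (1) Take $\ell_i=p_{2+i}$ for $1\leq i\leq b$, where $0\leq b\leq n-2$. The ideals
  $J_\epsilon$ are radical and coisotropic, of dimension $2n-1-b$. By
  lemma~\ref{lem:product} they are not analytically equivalent.

  (2) The ideals in (1) have type $(2n-1-b,\ n-1-b)$. This covers all types with
  $r\geq1$ and $d>2r$. For $d=2r\geq4$, take $n=r+1$ and the radical ideals
  \begin{align*}
    K_\epsilon=(q_3^2-h_\epsilon,\ p_3).
  \end{align*}
  The germ $V(K_\epsilon)$ is a double cover of the symplectic subspace $q_3=p_3=0$,
  and $\omega$ is pulled back from this subspace. So $K_\epsilon$ has type $(2r,r)$.
  The closure of the set of smooth points at which $\omega$ is degenerate is
  $V(h_\epsilon,q_3,p_3)$. An analytic equivalence would identify these two germs,
  contrary to lemma~\ref{lem:product}.

  (3) Let $\pp=(p_1,\dots,p_n)$ and $N_\epsilon=(h_\epsilon)+\pp^2$. The radical of
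  $N_\epsilon$ is $\pp$. The ideal is coisotropic because
  $\{h_\epsilon,\pp\}\subset\pp$ and $\{\pp^2,\pp^2\}\subset\pp^2$. Suppose that
  $\phi^*N_0=N_1$ for an analytic symplectomorphism $\phi$. Then $\phi$ preserves
  $L=V(\pp)$, and $f=\phi^*h_0\equiv u\,h_1\pmod{\pp^2}$ for some $u$. On $L$ we have
  $X_f=uX_{h_1}$. The restriction of $X_{h_0}$ to $L$ has nonzero linear part, hence
  so does that of $X_f$. Thus $u(0)\neq0$.

  The arc $\gamma=\phi^{-1}\circ\gamma_0$ lies on $L$ and satisfies
  $s^2\gamma'=u(\gamma)X_{h_1}(\gamma)$. By lemma~\ref{lem:euler} its projection to
  $\C^4$ is zero. Then $X_{h_1}(\gamma)=0$ and $\gamma$ is constant, a contradiction.
\end{proof}

\appendix

\section{Analytic Algebras}
\label{sec:algebras}

An analytic algebra is a quotient $B=\K\{x\}/I$. We use the following standard facts,
for which we refer to \cite{gr,ruiz}.
\begin{enumerate}
\item The ring $B$ is Noetherian. It is reduced if and only if $\hat B$ is reduced.
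\item If $I$ is radical, it consists of all series over $\K$ that vanish on the
  complex germ $V(I)$.
\item A homomorphism $A\to B$ of analytic algebras is finite if $B/\mm_AB$ has finite
  dimension over $\K$. In this case $\hat B=B\otimes_A\hat A$.
\item If $\dim B=d$, there is a finite homomorphism $\K\{t_1,\dots,t_d\}\to B$.
\end{enumerate}

\subsection{Artin's Theorem}

\begin{thm}[Artin \cite{artin}]
  \label{thm:artin}
  Let $F_1,\dots,F_e\in\K\{t,w\}$, and let $\hat u(t)$ be a tuple of formal series
  without constant term such that all $F_i(t,\hat u(t))$ vanish. For every $k$ there
  is a convergent solution $u(t)\equiv\hat u(t)\pmod{\mm^k}$.
\end{thm}

We need it for equations with values in a module. Let $A=\K\{t\}$.

\begin{lem}
  \label{lem:module}
  Let $M$ be a finite $A$-module, $m_1,\dots,m_a\in M$ and $E_1,\dots,E_a\in A\{w\}$.
  Suppose that $\sum_jE_j(t,\hat u)\,m_j=0$ in $\hat M$ for a tuple $\hat u$ with
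  entries in $\mm_{\hat A}$. For every $k$ there is a convergent
  $u\equiv\hat u\pmod{\mm^k}$ with $\sum_jE_j(t,u)\,m_j=0$ in $M$.
\end{lem}
\begin{proof}
  Let $\rho_1,\dots,\rho_b\in A^a$ generate the relations among the $m_j$. Since
  $\hat A$ is flat over $A$, they also generate the relations in $\hat M$. So there
  are $\hat v_i\in\hat A$ with $E_j(t,\hat u)=\sum_i\hat v_i\,\rho_{ij}$ for all $j$.
  Apply theorem~\ref{thm:artin} to these equations and the formal solution
  $(\hat u,\ \hat v-\hat v(0))$.
\end{proof}

\begin{lem}
  \label{lem:finite}
  Let $B=\K\{x\}/I$ be finite over $A$ and put $B\{w\}=\K\{x,w\}/I\,\K\{x,w\}$. Any
  finite set of generators of $B$ over $A$ generates $B\{w\}$ over $A\{w\}$.
\end{lem}
\begin{proof}
  The quotient of $B\{w\}$ by the ideal generated by $\mm_{A\{w\}}$ is $B/\mm_AB$. So
  $B\{w\}$ is finite over $A\{w\}$ by (3), and Nakayama's lemma applies.
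\end{proof}

\subsection{Completion}

\begin{lem}
  \label{lem:arcs}
  Let $I$ be radical and $B=\K\{x\}/I$. An element of $\hat B$ which vanishes along
  every arc on $V(I)$ is zero.
\end{lem}
\begin{proof}
  Let $f\in\hat B$ be nonzero. If $f$ is a unit, it does not vanish on the constant
  arc. Otherwise, since $\hat B$ is reduced, we can choose a prime $\mathfrak q$ which
  is maximal among those not containing $f$. In the local domain $\hat B/\mathfrak q$,
  the nonzero element $f$ lies in every nonzero prime. So there are only finitely many
  primes of height one, and $\hat B/\mathfrak q$ has dimension one. Its normalization
  is a power series ring in one variable over $\R$ or $\C$. The resulting local
  homomorphism $\hat B\to\C[[s]]$ is an arc along which $f$ does not vanish.
\end{proof}

\begin{lem}
  \label{lem:invariance}
  An ideal of $\OO$ which is formally equivalent to an isotropic ideal is isotropic.
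\end{lem}
\begin{proof}
  Let $B=\OO/I$. By (1), reducedness of $B$ depends only on $\hat B$. Suppose that $B$
  is reduced, and let $\mathfrak a$ be the annihilator of the class of $\omega$ in
  $\bigwedge^2\Omega_B$. The support of this class is $V(\mathfrak a)$. Hence $\omega$
  vanishes on the smooth locus if and only if $\mathfrak a$ lies in no minimal prime
  of $B$. This is equivalent to $\Hom_B(B/\mathfrak a,B)=0$. Annihilators and $\Hom$
  commute with the faithfully flat extension $B\to\hat B$. So the condition depends
  only on $\hat B$ and the class of $\omega$ in $\bigwedge^2\hat\Omega_B$, and these
  are preserved by a formal equivalence.
\end{proof}

\end{document}
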